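\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\pr}{pr}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\REH}{\overline{EH}}
\newcommand{\REG}{\overline{E\Gamma}}

\begin{document}

\title[Injectivity of the Gambaudo--Ghys construction]{Injectivity of the Gambaudo--Ghys construction for any number of strands}
\author{Claude}
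\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gambaudo--Ghys map from the bounded cohomology of a braid group to that of the group of area-preserving diffeomorphisms of the disk is split injective, for any number of strands and in every degree. The same holds on every compact connected manifold of dimension at least two. We also give a formula for the seminorm of each class in the image. For the disk, the map is isometric exactly when there are at most three strands. As a corollary, the volume class of every closed oriented hyperbolic manifold is non-trivial on its group of volume-preserving diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be the group of area-preserving diffeomorphisms of the 2-disk $\DD$ which fix a neighborhood of $\partial\DD$ pointwise. Gambaudo and Ghys \cite{GG} obtained quasimorphisms on $\G$ by averaging invariants of the braids traced by $m$ points under an isotopy, and Brandenbursky \cite{Bra_knot} extended their construction to all quasimorphisms on braid groups. Ishida \cite{Ish} showed that it is injective on the homogeneous quasimorphisms of the braid group $B_m$, for every $m$. Kimura \cite{Kim} defined the corresponding map
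\[ \Gamma_b\colon H_b^n(B_m)\to H_b^n(\G) \]
on real bounded cohomology. His main theorem \cite[Theorem 1.1]{Kim} says that, for $m=3$, the induced map $\REG_b$ on reduced exact bounded cohomology is injective. In this paper, we remove the restriction on the number of strands, as well as the restriction to reduced exact classes.

\begin{thm}\label{thm:main}
For all $m\geq1$ and $n\geq0$, the map $\Gamma_b\colon H_b^n(B_m)\to H_b^n(\G)$ has a bounded linear left inverse. In particular, both $\Gamma_b$ and $\REG_b\colon\REH_b^n(B_m)\to\REH_b^n(\G)$ are injective.
\end{thm}

We normalize the total area to be one, so that $\Gamma_b$ does not increase the seminorm. It is natural to ask whether it preserves the seminorm. The answer changes at four strands.

\begin{thm}\label{thm:threshold}
If $m\leq3$, then $\|\Gamma_b(u)\|=\|u\|$ for every $n$ and every $u\in H_b^n(B_m)$. If $m\geq4$, then there is $u\in H_b^4(B_m)$ with
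\[ \|\Gamma_b(u)\|\leq\frac5{12}<\frac49\leq\|u\|. \]
\end{thm}

Our method is not special to the disk. Let $M$ be a compact connected smooth manifold of dimension at least two, with a smooth positive density $\omega$ of total mass one. It may have boundary and need not be orientable. Let $\G_M$ be the identity component of the group of $\omega$-preserving diffeomorphisms supported in the interior of $M$. The map $\Gamma_b$ is defined on the bounded cohomology of the pure braid group $P_m(M)$. For $N\geq m$, let
\[ \Sym_N\colon H_b^n(P_m(M))\to H_b^n(P_N(M)) \]
be the average of the pullbacks under all the ways of selecting an ordered $m$-tuple of strands. Then $\Sym_m$ is a projection onto the subspace $H_b^n(B_m(M))$; see Section \ref{subsec:braid}.

\begin{thm}\label{thm:general}
For all $m\geq1$ and $n\geq0$, there is a bounded linear map $L\colon H_b^n(\G_M)\to H_b^n(P_m(M))$ such that $L\circ\Gamma_b=\Sym_m$. The kernel of $\Gamma_b$ on $H_b^n(P_m(M))$ is $\ker\Sym_m$. On $H_b^n(B_m(M))$, the map $\Gamma_b$ is split injective and satisfies
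\[ C_m^{-1}\|u\|\leq\|\Gamma_b(u)\|\leq\|u\|,\qquad\text{where}\quad C_m=\frac1{m!}\sum_{k=1}^m\binom mk k^m. \]
\end{thm}

We do not claim that $C_m$ is optimal for $m\geq2$. However, the seminorm of $\Gamma_b(u)$ can be expressed exactly in terms of braid groups.

\begin{thm}\label{thm:norm}
For every $u\in H_b^n(P_m(M))$,
\[ \|\Gamma_b(u)\|=\lim_{N\to\infty}\|\Sym_N u\|. \]
If $P_{m-1}(M)$ is amenable, then $\Gamma_b$ is isometric on $H_b^n(B_m(M))$. This applies to $m=1$ for every $M$, and to $m\leq2+\chi(M)$ when $M$ is a surface.
\end{thm}

For oriented surfaces $\Sigma$, injectivity on reduced exact classes was known in degree two \cite[Theorem 2.5]{BM_ent}, and in all degrees when $\chi(\Sigma)\geq0$ and $m=2+\chi(\Sigma)$ \cite[Theorem 1.3]{Kim}. Theorem \ref{thm:general} contains both results. See \cite{Bra_nonor} for quasimorphisms on non-orientable surfaces. Nitsche \cite{Nit} and Brandenbursky \cite{Bra_all} proved infinite-dimensionality of the bounded cohomology of many such transformation groups, in even degrees and in all degrees $n\geq2$ respectively. They do so by showing that a transfer is injective on suitable spaces of product classes, which are detected on products of free groups.

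For $m=1$, the map $\Gamma_b$ is the one introduced by Brandenbursky and Marcinkowski \cite{BM}. They asked whether it takes the bounded volume class $\Vol_M$ of a hyperbolic manifold to a non-trivial class. In \cite{BM_vol}, they proved this for surfaces and for certain non-compact $3$-manifolds, and left open the cases of closed $3$-manifolds and of higher dimensions. Let $v_d$ be the supremum of the volumes of geodesic simplices in $\HH^d$.

\begin{cor}\label{cor:volume}
If $M$ is a closed oriented hyperbolic manifold of dimension $d\geq2$, then the class $\Gamma_b(\Vol_M)\in H_b^d(\G_M)$ has seminorm $v_d$. In particular, it is non-trivial.
\end{cor}

Since Theorem \ref{thm:general} holds before reduction, it also detects classes of seminorm zero.

\begin{cor}\label{cor:zero}
For every compact connected oriented surface $\Sigma$, the classes of seminorm zero form an infinite-dimensional subspace of $H_b^3(\G_\Sigma)$.
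\end{cor}

The argument in \cite{Kim} uses $P_3\cong F_2\times\ZZ$ to construct homomorphisms $P_3\to\G$. We work instead with a homomorphism in the opposite direction, from the stabilizer of $m$ balls to $P_m(M)$. This suffices because of a recent theorem of Monod and Zhou \cite{MZ}, according to which every surjection of groups induces a split injection on bounded cohomology. Their theorem is an essential input here. To isolate the contribution of the configurations with one point in each ball, we vary the masses of the balls and take a finite difference. The idea of treating these masses as the variables of a polynomial comes from Ishida's proof for quasimorphisms \cite{Ish}. We arrange it so that all the other contributions cancel exactly, including the one which is estimated as an error term in \cite{BM,Kim}.

\section{Preliminary}

\subsection{Bounded cohomology of groups}

All groups are discrete, and coefficients are real. We compute $H_b^n(G)$ with bounded functions $G^{n+1}\to\RR$ that are invariant under diagonal right multiplication. The supremum norm induces the seminorm $\|\cdot\|$. The reduced exact bounded cohomology $\REH_b^n(G)$ is the kernel of $H_b^n(G)\to H^n(G)$ modulo classes of seminorm zero.

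We use the following standard facts \cite{Gromov,Monod}. Inner automorphisms act trivially on $H_b^n(G)$. A surjection with amenable kernel induces an isometric isomorphism. If $A$ is normal in $G$ and $G/A$ is amenable, then averaging over $G/A$ gives a left inverse of norm at most one to the restriction $H_b^n(G)\to H_b^n(A)$. If $G/A$ is finite, then the image of this restriction is $H_b^n(A)^{G/A}$.

\begin{thm}[Monod--Zhou {\cite[Theorem 3.1]{MZ}}]\label{thm:MZ}
If $\phi\colon G\to Q$ is a surjective homomorphism, then $\phi^*\colon H_b^n(Q)\to H_b^n(G)$ has a linear left inverse of norm at most one.
\end{thm}

As this result is very recent, we include a version of their proof.

\begin{proof}
For means $\lambda,\lambda'$ on $G$, put $(\lambda\lambda')(f)=\int\bigl(\int f(gh)\,d\lambda'(h)\bigr)d\lambda(g)$. This product is associative, affine in each variable, and weak-$*$ continuous in $\lambda$. The means supported on $\phi^{-1}(q)$ form a non-empty compact convex set $\M_q$, and $\M_q\M_{q'}\subset\M_{qq'}$.

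By Zorn's lemma, $\M_1$ has a minimal non-empty compact convex left ideal $\mathcal I$. For $\lambda'\in\mathcal I$, the set $\{\lambda\in\mathcal I\mid\lambda\lambda'=\lambda\}$ is non-empty by the Markov--Kakutani theorem. It is a compact convex left ideal, so it equals $\mathcal I$. Thus any fixed $p\in\mathcal I$ satisfies $p^2=p$ and $p\M_1p=\{p\}$. If $a,a'\in p\M_qp$ and $b\in p\M_{q^{-1}}p$, then $ab=ba'=p$, whence $a=aba'=a'$. So $p\M_qp$ consists of one mean $\sigma(q)$, and $\sigma(q)\sigma(q')=\sigma(qq')$.

On bounded inhomogeneous cochains, define
\[ (\sigma^*f)(q_1,\dots,q_n)=\int\cdots\int f(g_1,\dots,g_n)\,d\sigma(q_n)(g_n)\cdots d\sigma(q_1)(g_1), \]
integrating over $g_n$ first. This map commutes with the inner face operators because $\sigma$ is multiplicative, and with the outer ones because means preserve constants. It has norm at most one, and $\sigma^*\phi^*$ is the identity.
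\end{proof}

\begin{cor}\label{cor:MZ}
Suppose that the image of $\phi\colon G\to Q$ contains a normal subgroup $A$ of $Q$ with $Q/A$ amenable. Then $\phi^*$ has a linear left inverse of norm at most one. In particular, $\phi^*$ is isometric.
\end{cor}

\begin{proof}
Restrict to $\phi^{-1}(A)$, apply Theorem \ref{thm:MZ} to $\phi^{-1}(A)\to A$, and average over $Q/A$.
\end{proof}

\subsection{Braid groups}\label{subsec:braid}

Put $[m]=\{1,\dots,m\}$. Let $X_m$ be the space of ordered $m$-tuples of distinct interior points of $M$. It is connected and has full measure in $M^m$. We set $P_m(M)=\pi_1(X_m)$ and $B_m(M)=\pi_1(X_m/\mathfrak S_m)$, and let $P_0(M)$ be trivial.

An injection $\tau\colon[m]\to[N]$ defines a map
\[ p_\tau\colon X_N\to X_m,\qquad p_\tau(x_1,\dots,x_N)=(x_{\tau(1)},\dots,x_{\tau(m)}). \]
The induced homomorphism $P_N(M)\to P_m(M)$, also written $p_\tau$, is defined up to conjugation. Hence
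\[ \Sym_N u=\frac{(N-m)!}{N!}\sum_{\tau}p_\tau^*u \]
is well-defined for $u\in H_b^n(P_m(M))$. For $N=m$, the maps $p_\tau^*$ give the action of $\mathfrak S_m=B_m(M)/P_m(M)$. We identify $H_b^n(B_m(M))$ isometrically with the subspace of invariant classes, which is the image of $\Sym_m$. For an invariant class $u$, the pullback $p_\tau^*u$ depends only on the image of $\tau$. Given $J\subset[N]$, we write $p_J$ for the map associated with the increasing enumeration of $J$.

\subsection{Moser's theorem}

We need the following form of Moser's theorem \cite{Moser}; see \cite{Ban,BMPR} for boundaries and densities.

\begin{thm}\label{thm:moser}
Let $\mu_0$ and $\mu_1$ be smooth positive densities on $M$ with the same total mass. There is an isotopy $\{\phi_t\}$ of $M$, starting at the identity, with $(\phi_1)_*\mu_0=\mu_1$. If $\mu_0-\mu_1$ has compact support in a connected open subset $W$ of the interior, then the isotopy can be chosen with compact support in $W$.
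\end{thm}

Let $\widetilde\D$ be the group of homotopy classes, relative to endpoints, of smooth isotopies of $M$ which start at the identity and have compact support in the interior. It acts on $M$ through the time-one map. Let $\widetilde\G_M\subset\widetilde\D$ be the subgroup preserving $\omega$. By Moser's argument with a parameter, the image of $\widetilde\G_M$ under the time-one map is $\G_M$. The kernel is central, so we identify $H_b^n(\widetilde\G_M)$ with $H_b^n(\G_M)$.

\section{Generalized Gambaudo--Ghys construction}

We describe the construction in terms of covering spaces, as in \cite{Nit}, and allow the measure to vary.

\subsection{The maps $T_\nu$}

The group $P_m(M)$ acts on the universal cover $\widetilde X_m$ on the right. Lifting isotopies gives a commuting left action of $\widetilde\D$. Choose a Borel map $\psi\colon\widetilde X_m\to P_m(M)$ with $\psi(\tilde x\alpha)=\psi(\tilde x)\alpha$. This amounts to choosing a Borel fundamental domain.

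Let $G$ be a subgroup of $\widetilde\D$, and $\nu$ a finite $G$-invariant Borel measure on $X_m$. For a bounded cochain $c$ on $P_m(M)$, set
\begin{equation}\label{eq:T}
(T_\nu c)(g_0,\dots,g_n)=\int_{X_m}c\bigl(\psi(g_0\tilde x),\dots,\psi(g_n\tilde x)\bigr)\,d\nu(x).
\end{equation}
The integrand does not depend on the lift $\tilde x$ of $x$. Since $\nu$ is invariant, $T_\nu c$ is a homogeneous cochain on $G$. Clearly $T_\nu$ commutes with the coboundary, is linear in $\nu$, and has norm at most $\nu(X_m)$.

\begin{lem}\label{lem:T}
The induced map $T_\nu\colon H_b^n(P_m(M))\to H_b^n(G)$ is independent of $\psi$ and has the following properties.
\begin{enumerate}
\item If $\eta$ is a finite $G$-invariant measure on $X_N$, then $T_\eta\circ p_\tau^*=T_{(p_\tau)_*\eta}$.
\item Suppose that $\nu$ is a probability measure supported on a closed cell $F\subset X_m$ which $G$ fixes pointwise. Choose a lift $\widetilde F$ of $F$, and define $\pi\colon G\to P_m(M)$ by $g\tilde x=\tilde x\pi(g)$ for $\tilde x\in\widetilde F$. Then $\pi$ is a homomorphism and $T_\nu=\pi^*$.
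\end{enumerate}
\end{lem}

\begin{proof}
If $\psi'$ is another choice, the formula
\[ \sum_{i=0}^{n-1}(-1)^i\int c\bigl(\psi(g_0\tilde x),\dots,\psi(g_i\tilde x),\psi'(g_i\tilde x),\dots,\psi'(g_{n-1}\tilde x)\bigr)\,d\nu(x) \]
defines a bounded cochain homotopy between the two maps.

For (1), lift $p_\tau$ to a map $\tilde p_\tau\colon\widetilde X_N\to\widetilde X_m$. It commutes with $\widetilde\D$. Let $\psi_N$ and $\psi_m$ be the chosen maps for $N$ and $m$ strands. The two sides of (1) are given by integration against $\eta$, using the maps $p_\tau\circ\psi_N$ and $\psi_m\circ\tilde p_\tau$ respectively. Both maps are equivariant along $p_\tau\colon P_N(M)\to P_m(M)$, so the same homotopy applies.

In (2), the element $\pi(g)$ does not depend on $\tilde x\in\widetilde F$, by continuity. It is multiplicative in $g$ because the two actions commute. We may choose $\psi$ to be $1$ on $\widetilde F$. Then $\psi(g\tilde x)=\pi(g)$ there, and $T_\nu c=\pi^*c$.
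\end{proof}

\subsection{The map $\Gamma_b$}

Taking $G=\widetilde\G_M$ and $\nu=\omega^{\otimes m}$, we obtain
\[ \Gamma_b=T_{\omega^{\otimes m}}\colon H_b^n(P_m(M))\to H_b^n(\G_M). \]
Lemma \ref{lem:T}(1) gives
\begin{equation}\label{eq:sym}
\Gamma_b\circ\Sym_N=\Gamma_b\qquad(N\geq m).
\end{equation}

The element $\psi(g\tilde x)\psi(\tilde x)^{-1}$ is the braid obtained by closing up the trajectory of $x$ with the paths determined by $\psi$. Thus \eqref{eq:T} is the usual integral formula. For an oriented surface $\Sigma$, Kimura uses the image $K(\Sigma,m)$ of $B_m(\Sigma)$ in the mapping class group with $m$ marked points. This is a quotient by a central subgroup, so $H_b^n(K(\Sigma,m))=H_b^n(B_m(\Sigma))$ isometrically. Under this identification, our $\Gamma_b$ is his map. It preserves exact classes of $K(\Sigma,m)$ and induces his $\REG_b^\Sigma$ \cite[Sections 3 and 5]{Kim}.

\section{Proof of main result}

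Theorems \ref{thm:main} and \ref{thm:general} follow from an exact identity, which takes the place of the approximate one in \cite[Lemma 4.1]{Kim}.

\begin{lem}\label{lem:key}
For every $\epsilon>0$, there are a group $G$, a homomorphism $\pi\colon G\to P_m(M)$ whose image has finite index, and homomorphisms $\rho_I\colon G\to\G_M$ indexed by the subsets $I\subset[m]$, such that
\[ \sum_{I\subset[m]}(-1)^{m-|I|}(|I|+\epsilon)^m\,\rho_I^*\Gamma_b(u)=m!\,\pi^*(\Sym_m u) \]
for every $u\in H_b^n(P_m(M))$.
\end{lem}

We first derive the two theorems.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
By Corollary \ref{cor:MZ}, the map $\pi^*$ has a left inverse $\Theta$ of norm at most one. Put
\[ L=\frac1{m!}\sum_{I\subset[m]}(-1)^{m-|I|}(|I|+\epsilon)^m\,\Theta\circ\rho_I^*. \]
Then $L$ is bounded and $L\circ\Gamma_b=\Sym_m$. Together with \eqref{eq:sym}, this shows that $\ker\Gamma_b=\ker\Sym_m$.

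On $H_b^n(B_m(M))$, the map $\Sym_m\circ L$ is a left inverse of $\Gamma_b$. For $u$ in this space,
\[ \|u\|=\|L\Gamma_b(u)\|\leq\frac1{m!}\sum_{k=0}^m\binom mk(k+\epsilon)^m\,\|\Gamma_b(u)\|. \]
Letting $\epsilon\to0$ gives $\|u\|\leq C_m\|\Gamma_b(u)\|$. In particular, classes of positive seminorm are sent to classes of positive seminorm. Hence $\REG_b$, and more generally $\REG_b^\Sigma$, is injective.
\end{proof}

It remains to construct the homomorphisms and to verify the identity.

\subsection{Construction of $\pi$}\label{subsec:pi}

For later use, we take any number $N$ of pairwise disjoint smooth closed balls $U_1,\dots,U_N$ in the interior of $M$. Let $U$ be their union, and let $G_U\subset\widetilde\G_M$ consist of the elements whose time-one map is the identity on $U$.

Choose smooth non-negative densities $\eta_i$ of mass one supported in the interior of $U_i$, and set $\eta=\eta_1\otimes\dots\otimes\eta_N$. The group $G_U$ preserves $\omega$ and each $\eta_i$. Applying Lemma \ref{lem:T}(2) to $F=U_1\times\dots\times U_N$, we obtain a homomorphism $\pi\colon G_U\to P_N(M)$ with $T_\eta=\pi^*$. By Lemma \ref{lem:T}(1),
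\begin{equation}\label{eq:rainbow}
T_{\eta_{\tau(1)}\otimes\dots\otimes\eta_{\tau(m)}}=\pi^*\circ p_\tau^*
\end{equation}
for every injection $\tau\colon[m]\to[N]$.

\begin{lem}\label{lem:onto}
The image of $\pi$ has finite index in $P_N(M)$.
\end{lem}

\begin{proof}
Use the centers $z_i$ of the balls as the base point. The pure braids all of whose strands are orientation-preserving loops in $M$ form a subgroup of finite index. Let $\beta$ be such a braid. By isotopy extension, there is an isotopy $\{f_t\}$, supported in the interior, under which $(z_1,\dots,z_N)$ traces $\beta$. The map $f_1$ preserves the local orientation at each $z_i$. By the uniqueness of embedded balls up to ambient isotopy, we can continue the isotopy, keeping every $z_i$ fixed, so that its endpoint $f$ is the identity near $U$.

The densities $f_*\omega$ and $\omega$ have the same mass. Their difference has compact support in $W=\operatorname{int}(M)\setminus U$, which is connected since $\dim M\geq2$. By Theorem \ref{thm:moser}, a further isotopy supported in $W$ makes the endpoint preserve $\omega$. The resulting element of $G_U$ is mapped to $\beta$.
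\end{proof}

\subsection{Changing the density}

\begin{lem}\label{lem:conj}
Let $\mu$ be a smooth positive density of total mass $a$, preserved by a subgroup $G\subset\widetilde\D$. There is a homomorphism $\rho_\mu\colon G\to\G_M$ such that
\[ a^m\,\rho_\mu^*\circ\Gamma_b=T_{\mu^{\otimes m}}. \]
\end{lem}

\begin{proof}
By Theorem \ref{thm:moser}, there is a diffeomorphism $\phi$ of $M$, isotopic to the identity, with $\phi_*\mu=a\omega$. Conjugation of isotopies by $\phi$ maps $G$ into $\widetilde\G_M$. Let $\rho_\mu$ be this map followed by the projection to $\G_M$.

Lifting an isotopy from the identity to $\phi$, we get a diffeomorphism $\tilde\phi$ of $\widetilde X_m$ which commutes with $P_m(M)$. The conjugate of $g\in G$ acts on $\widetilde X_m$ as $\tilde\phi g\tilde\phi^{-1}$. After a change of variables, $a^m\rho_\mu^*\Gamma_b$ is therefore given by \eqref{eq:T} with $\nu=\mu^{\otimes m}$ and with $\psi\circ\tilde\phi$ in place of $\psi$. The assertion follows from the independence of $\psi$.
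\end{proof}

\subsection{Proof of the key lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Take $N=m$ in Section \ref{subsec:pi} and put $G=G_U$. For $I\subset[m]$, the density
\[ \mu_I=\epsilon\omega+\sum_{i\in I}\eta_i \]
is smooth, positive and $G$-invariant, and has mass $|I|+\epsilon$. Let $\rho_I=\rho_{\mu_I}$. We claim that
\begin{equation}\label{eq:polar}
\sum_{I\subset[m]}(-1)^{m-|I|}\mu_I^{\otimes m}=\sum_{\tau\in\mathfrak S_m}\eta_{\tau(1)}\otimes\dots\otimes\eta_{\tau(m)}.
\end{equation}
Expand the left-hand side into tensor products of $m$ factors chosen from $\epsilon\omega,\eta_1,\dots,\eta_m$. If $J$ is the set of indices $i$ for which $\eta_i$ occurs in a given product, then the coefficient of that product is $\sum_{I\supset J}(-1)^{m-|I|}$. This is $1$ for $J=[m]$ and $0$ otherwise. Since there are only $m$ factors, $J=[m]$ means that each $\eta_i$ occurs exactly once. This proves \eqref{eq:polar}.

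Now use the linearity of $T_\nu$ in $\nu$. By Lemma \ref{lem:conj}, the left-hand side of \eqref{eq:polar} yields the left-hand side of the required identity. By \eqref{eq:rainbow}, the right-hand side yields $m!\,\pi^*\circ\Sym_m$. The image of $\pi$ has finite index by Lemma \ref{lem:onto}.
\end{proof}

\section{The seminorm of the image}

\subsection{Adding strands}

The next lemma is a quantitative form of the first assertion of Theorem \ref{thm:norm}.

\begin{lem}\label{lem:norm}
For $u\in H_b^n(P_m(M))$ and $N\geq m$,
\[ \|\Sym_N u\|-\frac{m(m-1)}{N}\|u\|\leq\|\Gamma_b(u)\|\leq\|\Sym_N u\|. \]
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:sym}. For the lower bound, take $N$ balls as in Section \ref{subsec:pi}. For $0<\epsilon<1$, put
\[ \mu=\epsilon\omega+\frac{1-\epsilon}N\sum_{i=1}^N\eta_i,\qquad\theta=(1-\epsilon)^m\frac{N!}{(N-m)!\,N^m}. \]
In the expansion of $\mu^{\otimes m}$, the products of $m$ distinct $\eta_i$ have total mass $\theta$. The other terms add up to a positive $G_U$-invariant measure $\nu$ of mass $1-\theta$. By Lemma \ref{lem:conj} and \eqref{eq:rainbow},
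\[ \rho_\mu^*\Gamma_b(u)=\theta\,\pi^*(\Sym_N u)+T_\nu(u). \]
The map $\pi^*$ is isometric by Lemma \ref{lem:onto} and Corollary \ref{cor:MZ}. Therefore
\[ \|\Gamma_b(u)\|\geq\theta\|\Sym_N u\|-(1-\theta)\|u\|\geq\|\Sym_N u\|-2(1-\theta)\|u\|. \]
As $\epsilon\to0$, the number $1-\theta$ tends to $1-\prod_{j<m}(1-j/N)\leq\binom m2/N$.
\end{proof}

To estimate $\|\Sym_N u\|$ from below, we need to prescribe subbraids independently. Let $\Br_k\subset P_k(M)$ be the Brunnian subgroup, that is, the intersection of the kernels of the $k$ maps which forget one strand. It is normal in $B_k(M)$. We write $\Br_k^{(t)}$ for the $t$-th term of its derived series.

\begin{lem}\label{lem:brunnian}
Let $1\leq k\leq N$ and $t=\binom Nk$. The image of
\[ (p_J)_J\colon P_N(M)\to\prod_{J\subset[N],\,|J|=k}P_k(M) \]
contains $\prod_J\Br_k^{(t)}$.
\end{lem}

\begin{proof}
Let $J\neq J'$ be $k$-subsets, and regard $\beta\in\Br_k$ as a braid with strands labeled by $J$. It becomes trivial when the strands in $J\setminus J'$ are forgotten. Forgetting points is a fibration of configuration spaces, so $\beta$ is represented by a loop in which the points labeled by $J\cap J'$ are stationary. Since $\dim M\geq2$, we can perturb the moving points to avoid the base points $z_i$ with $i\notin J$. Adding the latter as constant strands, we see that $p_J(\ker p_{J'})\supset\Br_k$.

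For normal subgroups $R,R'$ of $P_N(M)$, we have $p_J(R\cap R')\supset[p_J(R),p_J(R')]$. By induction, $p_J\bigl(\bigcap_{J'\neq J}\ker p_{J'}\bigr)\supset\Br_k^{(t)}$. This holds for every $J$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The limit formula follows from Lemma \ref{lem:norm}. Suppose that $P_{m-1}(M)$ is amenable. The group $P_m(M)/\Br_m$ embeds in $P_{m-1}(M)^m$, so it is amenable. Hence so is $P_m(M)/\Br_m^{(t)}$ for every $t$. By Lemma \ref{lem:brunnian} and Corollary \ref{cor:MZ}, the homomorphism $p=(p_J)_{|J|=m}$ on $P_N(M)$ induces an isometric map on bounded cohomology.

For $u\in H_b^n(B_m(M))$, we have $\Sym_N u=p^*w$, where
\[ w=\binom Nm^{-1}\sum_J\pr_J^*u\in H_b^n\Bigl(\prod_JP_m(M)\Bigr). \]
The class $w$ has seminorm at most $\|u\|$, and its restriction to the diagonal is $u$. Thus $\|\Sym_N u\|=\|w\|=\|u\|$ for all $N$, and $\|\Gamma_b(u)\|=\|u\|$.

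Finally, $P_0(M)$ is trivial, surfaces with $\chi\geq0$ have virtually abelian fundamental groups, $P_2(\DD)$ is cyclic, and $P_2(\RR P^2)$, $P_2(S^2)$ and $P_3(S^2)$ are finite. This gives the listed cases.
\end{proof}

\subsection{Products of orientation cocycles}

The orientation cocycle on the circle takes the values $1$, $-1$ and $0$ on positively oriented, negatively oriented and degenerate triples, respectively. By an \emph{orientation cocycle} on a set, we mean its pullback under a map from that set to $S^1$.

For alternating $2$-cocycles $a$ and $b$, let $a\wedge b$ be the alternation of $a\cup b$. It represents the cup product of their classes. Bucher-Karlsson \cite{Buc} proved that the product of the two orientation classes of $PSL(2,\RR)^2$ has seminorm $2/3$; equivalently, the volume class of $\HH^2\times\HH^2$ has Gromov norm $2\pi^2/3$. The following estimate for squares is strictly smaller.

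\begin{lem}\label{lem:five}
If $a$ is a convex combination of orientation cocycles, then $\|a\wedge a\|_\infty\leq5/12$.
\end{lem}

\begin{proof}
It suffices to work on the set $\{0,\dots,4\}$. For alternating $2$-cocycles $a,b$, write $a_{ij}=a(0,i,j)$ and $b_{ij}=b(0,i,j)$, and put
\[ \Phi(a,b)=a_{12}b_{34}-a_{13}b_{24}+a_{14}b_{23}+a_{23}b_{14}-a_{24}b_{13}+a_{34}b_{12}. \]
On an affine simplex with vertices $y_0,\dots,y_4$, the cocycle $a$ corresponds to the constant $2$-form whose value on $(y_j-y_i,y_k-y_i)$ is $a(i,j,k)$. Then $\Phi(a,b)$ is the value of the wedge product of the two forms on $(y_1-y_0,\dots,y_4-y_0)$. Hence relabeling the five points multiplies $\Phi$ by the sign of the permutation. In the alternation of $a\cup b$, the $24$ terms with $0$ in the middle add up to $4\Phi(a,b)$, and by relabeling the same is true for each middle vertex. Thus
\[ (a\wedge b)(0,\dots,4)=\tfrac{20}{120}\Phi(a,b)=\tfrac16\Phi(a,b). \]

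Let $O$ be the set of orientation cocycles of the $24$ cyclic orders on five points. Any orientation cocycle is an average of elements of $O$, as one sees by separating coincident points in all possible orders. If $x\in O$ is the standard order, then $\Phi(x,x)=2$. Moreover, for $y\in O$, the cocycle identity gives
\[ \Phi(x,y)=y(1,2,3)+y(2,3,4)+y(0,1,4)-y(0,2,3). \]
This is a sum of four signs. It equals $4$ only for the cyclic order $(0,3,1,4,2)$, and $-4$ only for the reverse order. For both of these, $\Phi(y,y)=-2$.

By relabeling, each $x\in O$ has a unique partner $x^*\in O$ with $\Phi(x,x^*)=4$. We have $\Phi(x,y)\leq2$ for $y\neq x^*$, and $\Phi(x^*,x^*)=-\Phi(x,x)=\pm2$. Since $\Phi$ is symmetric, $O$ splits into twelve pairs $\{x,x^*\}$, which we label so that $\Phi(x,x)=2$. Write $a$ as a convex combination of $O$, with weights $s$ on $x$ and $t$ on $x^*$ in each pair. Then
\[ \Phi(a,a)\leq2+\sum_{\text{pairs}}(4st-4t^2)\leq2+\frac12\sum_{\text{pairs}}(s+t)^2\leq\frac52, \]
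where the second inequality follows from $(s-3t)^2\geq0$. An odd relabeling gives $\Phi(a,a)\geq-5/2$.
\end{proof}

\subsection{The case of four or more strands}

In this subsection, $M=\DD$. We recall Nielsen's action on the circle; see \cite[Chapters 5, 8 and 9]{FM}. For $k\geq3$, collapse $\partial\DD$ to a point $*$, and let $S$ be the resulting sphere with $k$ punctures. This identifies $B_k/Z(B_k)$ with the mapping class group $\MCG(S,*)$. Write $S=\HH^2/\Lambda$, where $\Lambda$ is a lattice. Lifting mapping classes so that they fix a chosen lift of $*$, we obtain a homomorphism
\[ h_k\colon B_k\to\Homeo^+(S^1) \]
with kernel $Z(B_k)$. The point-pushing subgroup acts as $\Lambda$. Thus $\Lambda$ is normal in $h_k(B_k)$, and its centralizer there is trivial. Let $e_k\in H_b^2(B_k)$ be the pullback of the class of the orientation cocycle.

\begin{lem}\label{lem:schottky}
For every $t\geq0$, the group $h_k(\Br_k^{(t)})$ contains a subgroup $H$ whose orientation class $e\in H_b^2(H)$ has the following properties:
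\begin{enumerate}
\item $\|e\times e\|=2/3$ in $H_b^4(H\times H)$;
\item some automorphism of $H$ sends $e$ to $-e$.
\end{enumerate}
\end{lem}

\begin{proof}
The standard pure braids $A_{1k},\dots,A_{k-1,k}$ freely generate a non-abelian free group, and their iterated commutator is a non-trivial Brunnian braid. So $\Br_k$ meets this free group in a non-trivial normal subgroup. It follows that $\Br_k^{(t)}$ is non-abelian, and $R=h_k(\Br_k^{(t)})$ is a non-trivial normal subgroup of $h_k(B_k)$. Then $R\cap\Lambda\supset[R,\Lambda]\neq1$. Being a non-trivial normal subgroup of a lattice, $R\cap\Lambda$ is non-elementary, so it contains a Schottky group $H$ of rank two.

The surface $\HH^2/H$ is homeomorphic to a thrice-punctured sphere or a once-punctured torus. Give it a hyperbolic metric of finite area which has an orientation-reversing isometry. This realizes $H$ as a lattice in $PSL(2,\RR)$. The two actions of $H$ on the circle are semi-conjugate, so they have the same orientation class \cite{Ghys}. The isometry gives (2). Restriction to a lattice is isometric on bounded cohomology \cite[Proposition 8.6.2]{Monod}, so (1) follows from Bucher-Karlsson's theorem.
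\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The case $m\leq3$ is contained in Theorem \ref{thm:norm}. Let $m\geq4$, and set $k=\max\{3,\lceil m/2\rceil\}$ and $r=2k-m$. Thus $r=2$ for $m=4$, and $r\in\{0,1\}$ for $m\geq5$. For a $k$-subset $J$, put $e_J=p_J^*e_k$. Let $\mathcal E$ be the set of ordered pairs of $k$-subsets $(J,J')$ with $J\cup J'=[m]$, and define
\[ u=\frac1{|\mathcal E|}\sum_{(J,J')\in\mathcal E}e_J\cup e_{J'}. \]
This class is $\mathfrak S_m$-invariant, so it belongs to $H_b^4(B_m)$.

We first bound $\|\Gamma_b(u)\|$. The class $\Sym_N u$ is the average of $e_J\cup e_{J'}$ over all ordered pairs of $k$-subsets of $[N]$ with $|J\cap J'|=r$. Represent $e_J$ by an orientation cocycle $o_J$ on $P_N$. Then $\Sym_N u$ is represented by the corresponding average $c_N$ of the cocycles $o_J\wedge o_{J'}$.

For an $r$-subset $I\subset[N]$, let $a_I$ be the average of $o_J$ over the $k$-subsets $J\supset I$. Two independent random $k$-subsets containing $I$ meet exactly in $I$ with probability tending to $1$ as $N\to\infty$. Hence the supremum distance between $c_N$ and the average of $a_I\wedge a_I$ over all $I$ tends to $0$. By Lemma \ref{lem:five} and Theorem \ref{thm:norm},
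\[ \|\Gamma_b(u)\|=\lim_{N\to\infty}\|\Sym_N u\|\leq\frac5{12}. \]

Next we bound $\|u\|$. Let $Q$ be the image of
\[ (h_k\circ p_J)_J\colon P_m\to\prod_{J\subset[m],\,|J|=k}\Homeo^+(S^1). \]
The formula for $u$, applied to the orientation classes of the factors, defines a class $w\in H_b^4(Q)$ which pulls back to $u$. By Theorem \ref{thm:MZ}, $\|u\|=\|w\|$. By Lemma \ref{lem:brunnian}, $Q$ contains $\prod_JH$ with $H$ as in Lemma \ref{lem:schottky}.

Color the $k$-subsets of $[m]$ black or white. Map $H\times H$ to $Q$ by placing the first component in all the black factors and the second in all the white factors. The pullback of $w$ has the form
\[ \alpha\,(e\cup e)\times1+\beta\,1\times(e\cup e)+\lambda\,e\times e, \]
where $\lambda$ is the proportion of pairs in $\mathcal E$ whose members have different colors. Apply the automorphism of Lemma \ref{lem:schottky}(2) to the first component. This changes the sign of the last term and fixes the other two. Taking the difference, we get
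\[ \|u\|=\|w\|\geq\lambda\|e\times e\|=\tfrac23\lambda. \]
For $m=4$, color two of the four triples black, so that $\lambda=2/3$. For $m\geq5$, color $J$ black when $1\in J$. A pair in $\mathcal E$ then has different colors exactly when $1\notin J\cap J'$, so $\lambda=1-r/m\geq4/5$. In both cases, $\|u\|\geq4/9$.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
The class $\Vol_M\in H_b^d(\pi_1(M))$ is represented by the signed volume of geodesic simplices, so $\|\Vol_M\|\leq v_d$. The simplicial volume of $M$ is its hyperbolic volume divided by $v_d$ \cite{Gromov}, and pairing with the fundamental class gives the opposite inequality. Now apply Theorem \ref{thm:norm} with $m=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
Put $m=\max\{1,2+\chi(\Sigma)\}$. Then $B_m(\Sigma)$ surjects onto a non-elementary hyperbolic group $Q$. If $\chi(\Sigma)<0$, we take $Q=\pi_1(\Sigma)$. For the disk and the sphere we take $PSL(2,\ZZ)$, for the annulus a subgroup of finite index in it, and for the torus $\ZZ/2\ZZ*\ZZ/2\ZZ*\ZZ/2\ZZ$; see \cite[Sections 4 and 5]{Kim}. For every acylindrically hyperbolic group, and in particular for $Q$, the classes of seminorm zero in degree three form an infinite-dimensional space \cite{FFPS}. By Theorems \ref{thm:MZ} and \ref{thm:general}, this space injects into $H_b^3(\G_\Sigma)$, and its image consists of classes of seminorm zero.
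\end{proof}

\begin{remark}
The theorems and corollaries of the introduction remain true for the identity component of the group of measure-preserving homeomorphisms. Indeed, \eqref{eq:T} and \eqref{eq:sym} make sense there and give the upper bounds, while the lower bounds and left inverses are obtained by restricting to $\G_M$. By Corollary \ref{cor:MZ}, they also remain true for any subgroup of $\G_M$ containing the commutator subgroup, such as the group of Hamiltonian diffeomorphisms of an oriented surface.
\end{remark}

\begin{remark}
Theorem \ref{thm:norm} also holds for non-compact $M$ of finite total mass, with compactly supported diffeomorphisms. In the proof of Lemma \ref{lem:norm}, replace $\epsilon\omega$ by a smooth positive density of mass $\epsilon$ that agrees with $\omega$ outside a compact set, and define $G_U$ using this density. Only the compactly supported form of Moser's theorem is then needed.
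\end{remark}

\end{document}
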